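\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\Olog}{\Omega^{\log}}
\newcommand{\Art}{\operatorname{Art}}
\newcommand{\Sw}{\operatorname{Sw}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\Tor}{\operatorname{Tor}}

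\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\newtheorem{defin}[thm]{Definition}

\begin{document}

\title[Chern numbers of wildly ramified fibers]{The Chern numbers of a wildly
ramified fiber and their Miyaoka--Yau inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove the Miyaoka--Yau type inequality $c_1^2\le 2c_2$ for the Chern numbers of a
degenerating curve over any discrete valuation ring with perfect residue field, and we
determine when equality holds. We also bound $c_1^2$ in terms of the genus and the Swan
conductor. This gives sharp bounds for the change of the self-intersection of the
dualizing sheaf under semistable reduction, for arithmetic surfaces and for fibered
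surfaces in positive characteristic.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}
Since the proof of the semistable reduction theorem, many inequalities for families of
curves have been established by first making the family semistable. To return to the
original family, one has to know what the base change does to its invariants. This is a
local question.

Let $R$ be a complete discrete valuation ring with fraction field $K$ and algebraically
closed residue field $k$ of characteristic $p\ge 0$. (A discrete valuation ring with perfect
residue field is to be replaced by the completion of its strict Henselization.) Let $X/K$
be a smooth projective geometrically connected curve of genus $g\ge2$, and let $\cX_0$ be
its minimal regular model, with special fiber $F_0$. We write $\Sw$ for the Swan conductor
of $H^1(X_{\overline K},\QQ_\ell)$, where $\ell\ne p$, and
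\[
  \Art(\cX_0)=\chi(F_0)-\chi(X_{\overline K})+\Sw
\]
for the Artin conductor of the model; here $\chi$ is the $\ell$-adic Euler characteristic.
Choose a finite separable extension $L/K$, of degree $e$, such that the minimal regular
model $\cY_0$ of $X_L$ is semistable. The \emph{Chern numbers} of $F_0$ are
\begin{equation}\label{eq:chern}
  c_1^2(F_0)=\omega_{\cX_0}^2-\frac1e\,\omega_{\cY_0}^2\,,\qquad
  c_2(F_0)=\Art(\cX_0)-\frac1e\Art(\cY_0)\,.
\end{equation}
The two self-intersections of relative dualizing sheaves have no local meaning, but their
difference does, see~\S\ref{sec:chern}.

The problem of describing the effect of a nonsemistable fiber on the invariants of a
family was raised by Xiao, see the introduction of~\cite{Tan2}. Over the complex numbers it
was solved by Tan~\cite{Tan1,Tan2}, who introduced the numbers~\eqref{eq:chern} and proved
the \emph{Miyaoka--Yau type inequality} $c_1^2(F_0)\le 2c_2(F_0)$ and the \emph{canonical
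class inequality} $c_1^2(F_0)\le 4g-4$. These were refined by Lu and Tan~\cite{LuTan}.
The proofs use that a semistable model is obtained from a normal crossings model by
extracting a root of a uniformizer and resolving cyclic quotient singularities. In
particular, both Chern numbers can be read off from the configuration of the fiber.

If $L/K$ is wildly ramified, then there is no such description. The closest work in this
setting is due to Eriksson, Halle and Nicaise~\cite{EHN}, who study the base change
conductor $c(J)$ of the Jacobian $J$ of a curve of index one. They express it in terms of
intersection numbers and Artin conductors, and they compute its tame part. They compute the
wild part when $X$ has potentially good reduction and the quotient of the smooth model has
only weak wild quotient singularities. To our knowledge, it has remained open whether
Tan's inequalities survive wild ramification. There is reason for caution, because the
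global Miyaoka--Yau inequality is false in positive characteristic; see~\cite{GSZ} for
what remains of it.

We show that the local inequality holds in every characteristic, with the same constant.
Let us call $\cX_0$ a \emph{free quotient} if $\cX_0=\cZ/\Gal(K'/K)$, where $K'/K$ is a
finite Galois extension and $\cZ$ is a regular semistable model of $X_{K'}$ on which
$\Gal(K'/K)$ acts freely.

\begin{thm}\label{thm:my}
We have
\[
  0\le c_1^2(F_0)\le 2c_2(F_0)\,.
\]
The second inequality is an equality if and only if $\cX_0$ is a free quotient.
\end{thm}

The special fiber of a free quotient has the form $nC$, where $C$ is smooth or nodal.
Conversely, if $F_0$ has this form and $n$ is invertible in $k$, then adjoining an $n$-th
root of a uniformizer shows that $\cX_0$ is a free quotient. So for $p=0$ we recover the
description of the equality case in~\cite[Theorem~B]{Tan2}.

The canonical class inequality does not survive: $c_1^2(F_0)$ is not bounded in terms of
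$g$ if $p>0$. It becomes true after adding twice the Swan conductor. Let $u$ denote the
unipotent rank of the N\'eron model of $J$.

\begin{thm}\label{thm:cc}
We have
\[
  c_1^2(F_0)\le 4\min\{u,\,g-1\}+2\Sw\,.
\]
\end{thm}

For every $p>0$ there are curves of fixed genus and arbitrarily large Swan conductor for
which both upper bounds are attained, see Remark~\ref{rem:sharp}.

Our first global application concerns arithmetic surfaces. If $\cX$ is a regular model of
a curve over the ring of integers of a number field, then we denote by
$\overline\omega_\cX$ its relative dualizing sheaf with the Arakelov metric. We set
$\Delta(\cX)=\sum_\fp\Art_\fp(\cX)\log\Nm(\fp)$, where $\Art_\fp$ is the Artin conductor at
the prime $\fp$.

\begin{coro}\label{cor:arith}
Let $\cX$ be the minimal regular model of a curve of genus at least~$2$ over a number field,
and let $\ff$ be the conductor of its Jacobian. Suppose that the minimal regular model
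$\cX'$ over an extension of degree $d$ is semistable. Then
\[
  0\le\overline\omega_{\cX}^2-\frac1d\,\overline\omega_{\cX'}^2
  \le 2\min\Big\{\Delta(\cX)-\frac1d\Delta(\cX'),\ \log\Nm(\ff)\Big\}\,.
\]
\end{coro}

In particular, for every $a\ge2$ the quantity $\overline\omega^2-a\Delta$, divided by the
degree of the number field, does not decrease under semistable reduction. Quantities of
this form are the subject of Parshin's arithmetic analogue of the Miyaoka--Yau
inequality~\cite{Parshin}. The geometric counterpart is the following.

\begin{coro}\label{cor:geom}
Let $Z\to B$ be a relatively minimal fibration of a smooth projective surface over an
algebraically closed field, with smooth generic fiber of genus at least~$2$. Suppose that
the relatively minimal model $Z'$ of its pullback along a separable cover of degree $d$ is
semistable. Then
\[
  K_Z^2-8\chi(\cO_Z)\le\frac1d\big(K_{Z'}^2-8\chi(\cO_{Z'})\big)\,.
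\]
In particular, $K_Z^2\le8\chi(\cO_Z)$ if the fibration is isotrivial.
\end{coro}

Over the complex numbers, the last assertion is due to Serrano~\cite{Serrano} and
Tan~\cite{Tan2}.

The proofs do not describe the semistable model. We pull back the logarithmic differentials
of a normal crossings model of $X$ to a semistable model dominating it. The torsion and the
image of this pullback define two vertical divisors. By the conductor formula of
Bloch~\cite{Bloch}, in the logarithmic form of Kato and Saito~\cite{KS}, these two divisors
compute the Swan conductor; this is the only input from ramification theory in the proofs
of the inequalities. We are then left with an inequality for two functions on a graph,
which we prove by looking at the level sets of one of them. Comparing a Jacobian ideal with
a canonical divisor is a familiar device for complex singularities, see for instance
de~Fernex's appendix to~\cite{KN}. Our function $A$ of~\S\ref{sec:cover} is a relative of
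the different function of Cohen, Temkin and Trushin~\cite{CTT}.

The text has two parts. In Part~I, Section~\ref{sec:prelim} contains the definitions, the
passage to a normal crossings model and the conductor formula. The vertical divisors are
introduced and studied in Section~\ref{sec:local}. Part~II begins with the inequality on
the dual graph in Section~\ref{sec:graph}. We deduce Theorems~\ref{thm:my}
and~\ref{thm:cc} in Section~\ref{sec:bounds} and the two corollaries in
Section~\ref{sec:global}.

\section*{\large Part~I: The logarithmic differentials of a regular model and their
pullback to a semistable model}

\section{Preliminaries}\label{sec:prelim}
We keep the notation $R,K,k,X,\cX_0,F_0$ of the introduction and fix a uniformizer $\pi$
of $R$. Models are flat and projective. For the basic theory of models we refer
to~\cite[Chapters~9 and~10]{Liu}.

\subsection{Vertical divisors and dual graphs}\label{sec:vertical}
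The intersection form on the vertical divisors of a regular model is negative semidefinite,
and its kernel consists of the rational multiples of the special fiber. If $f$ is a dominant
morphism of degree $e$ between regular models, then $f^*\cN\cdot f^*D=e\,(\cN\cdot D)$ for
every line bundle $\cN$ and every vertical divisor $D$. The dualizing sheaf of a minimal
regular model has nonnegative degree on every vertical curve.

Let $\cY$ be a regular semistable model whose special fiber has smooth components $Y_y$,
indexed by the vertices $y$ of its dual graph. We view a vertical divisor
$D=\sum_yD(y)Y_y$ as a function on the vertices. Its \emph{slope} along an edge
$\varepsilon$ oriented from $y$ to $y'$ is $D'(\varepsilon)=D(y')-D(y)$. For a set $U$ of
vertices we put $Y_U=\sum_{y\in U}Y_y$, and we write $\partial U$ for the set of edges with
exactly one endpoint in $U$, oriented away from $U$. Then
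\begin{equation}\label{eq:graph}
  D\cdot Y_U=\sum_{\varepsilon\in\partial U}D'(\varepsilon)\,,\qquad
  D_1\cdot D_2=-\sum_\varepsilon D_1'(\varepsilon)D_2'(\varepsilon)\,,
\end{equation}
where the second sum runs once through all edges. The number of edges of a graph $\Gamma$
is denoted by $|\Gamma|$.

\subsection{The Chern numbers}\label{sec:chern}
Let $\cX$ be a regular model of $X$ and let $\cN$ be a line bundle on $\cX$ which extends
$\Omega^1_{X/K}$. Choose $L$ and $\cY_0$ as in the introduction, and a regular model $\cY$ of
$X_L$ such that $X_L\to X$ extends to a morphism $f:\cY\to\cX$. Let $\cK$ be the pullback
of $\omega_{\cY_0}$ to $\cY$. The line bundles $f^*\cN$ and $\cK$ have the same generic
fiber, so $f^*\cN=\cK(\Phi)$ for a unique vertical divisor $\Phi$.

\begin{defin}\label{def:q}
We set $q(\cN)=\frac1e\,(2\,\cK\cdot\Phi+\Phi^2)$ and $c_1^2(F_0)=q(\omega_{\cX_0})$.
\end{defin}

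This does not depend on $L$ and $\cY$, because $\omega_{\cY_0}$ is the pullback of the
dualizing sheaf of the stable model, which commutes with base change. For a vertical divisor
$D$ on $\cX$ we have
\begin{equation}\label{eq:twist}
  q(\cN(D))=q(\cN)+2\,\cN\cdot D+D^2\,.
\end{equation}
The conductor $\Art(\cY_0)$ is the number of nodes of the special fiber of $\cY_0$. The
number $\delta=\Art(\cY_0)/e$ is independent of $L$, and $c_2(F_0)=\Art(\cX_0)-\delta$.

\subsection{Blow-ups}\label{sec:blow}
Starting from $\cX_0$, we repeatedly blow up a singular point of the reduced special fiber
which is not a transversal intersection of two distinct components. This process terminates,
cf.~\cite[Theorem~9.2.26]{Liu}.

\begin{nota}\label{nota:snc}
From now on, $\cX$ is the resulting model and $r$ is the number of blow-ups. The special
fiber $F=\sum_im_iC_i$ of $\cX$ has strict normal crossings. Let $\nu$ be the number of
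nodes of $F_\red$. For a node $N\in C_i\cap C_j$ we put
\[
  \beta_N=\frac{\gcd(m_i,m_j)^2}{m_im_j}\,,\qquad\text{and we set}\qquad
  \beta=\sum_N\beta_N\,.
\]
For a center $P$ of one of the blow-ups, $\mu_P\ge2$ is the multiplicity at $P$ of the
reduced special fiber of the model containing $P$. Finally, we set
$\cL=\omega_\cX(F_\red-F)$.
\end{nota}

The sum of the abelian and the toric rank of the N\'eron model of $J$ is $p_a(F_\red)$,
see~\cite[Chapter~9]{BLR}. Hence $u=g-p_a(F_\red)$.

\begin{lemma}\label{lem:formulas}
We have
\[
  c_1^2(F_0)=q(\cL)+4u+F_\red^2+r\,,\qquad c_2(F_0)=\Sw+2u+\nu-r-\delta\,.
\]
\end{lemma}
\begin{proof}
By~\eqref{eq:twist}, each blow-up lowers $q(\omega)$ by one, and it raises the Euler
characteristic of the special fiber by one. We have $\cL\cdot F=2g-2$, and
$\cL\cdot F_\red=2p_a(F_\red)-2$ by adjunction. Therefore~\eqref{eq:twist} gives
$q(\omega_\cX)=q(\cL)+4u+F_\red^2$. The second formula follows from
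$\chi(F)=2-2p_a(F_\red)+\nu$.
\end{proof}

After blowing up $P$, the new reduced fiber is the pullback of the old one minus
$\mu_P-1$ times the exceptional curve. Summing over all centers, we get
\begin{equation}\label{eq:blow}
  F_\red^2=F_{0,\red}^2-\sum_P(\mu_P-1)^2\,,\qquad
  \omega_\cX\cdot F_\red=\omega_{\cX_0}\cdot F_{0,\red}+\sum_P(\mu_P-1)\,.
\end{equation}
The next lemma plays the role of~\cite[Lemma~1.3]{Tan2}. We give a proof which is valid in
every characteristic.

\begin{lemma}\label{lem:blow}
The number $\Theta=2(\nu-\beta)-F_\red^2-3r$ is nonnegative. If $\Theta=0$, then $F_0=nC$,
where $C$ is a reduced curve with at worst ordinary double points.
\end{lemma}
\begin{proof}
For a closed point $P$ of one of the models between $\cX_0$ and $\cX$, set
\[
  \Psi(P)=\sum_{P'}\big((\mu_{P'}-1)^2-3\big)+2\sum_N(1-\beta_N)\,.
\]
Here $P'$ runs through the centers lying over $P$, including $P$ itself if it is a center,
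and $N$ runs through the nodes of $F_\red$ over $P$. By~\eqref{eq:blow} we have
$\Theta=-F_{0,\red}^2+\sum_{P\in F_0}\Psi(P)$. So it suffices to show that $\Psi(P)\ge0$,
and that $\Psi(P)\ge1$ if $P$ is a singular point of the reduced fiber other than an
ordinary double point.

We use induction on the number of centers over $P$. If there is none, the claim follows
from $\beta_N\le1$. If $\mu_P\ge3$, then $P$ contributes at least $1$, and the induction
hypothesis applies to the points of the exceptional curve. If $P$ is a center and an ordinary
double point, then both branches have the same multiplicity in the fiber. One blow-up
produces two nodes with $\beta_N=\frac12$, so $\Psi(P)=0$.

It remains to treat a double point with a single tangent. Let $D$ be the germ of the reduced
fiber at $P$. After the blow-up, the strict transform of $D$ meets the exceptional curve in
a single point, with intersection number $2$. If it is singular there, then the exceptional
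curve is not tangent to it. In that case the next center has multiplicity $3$, and blowing
it up separates the strict transform from this exceptional curve. This repeats until the
strict transform has an ordinary double point or is smooth. In the first case the reduced
fiber has an ordinary triple point. In the second case it has two smooth branches with
contact of order $2$, and one more blow-up produces an ordinary triple point.

Thus at most two centers over $P$ have multiplicity $2$, and the last center is an ordinary
triple point. If its branches have multiplicities $a_1,a_2,a_3$ in the fiber, then the
three nodes above it satisfy $\beta_{N_i}\le a_i/(a_1+a_2+a_3)$. Hence
$\Psi(P)\ge-4+1+2(3-1)=1$.
\end{proof}

\subsection{The conductor formula}\label{sec:conductor}
Let $\Omega^1_{\cX/R}(\log)$ be the sheaf of differentials with logarithmic poles along
$F_\red$, and let $\Olog$ be its quotient by $d\log\pi$. Near a point $P$, both sheaves are
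generated by the forms $d\log z$, where $z\in\cO_{\cX,P}$ has a vertical divisor.

We recall their local structure, cf.~\cite[Section~5]{KS}. At a closed point, choose regular
parameters $x_1,x_2$ such that $\pi=\eta\,x_1^{a_1}x_2^{a_2}$ with a unit $\eta$, $a_1>0$ and
$a_2\ge0$. The map $(x_1,x_2)$ to $\mathbb{A}^2_R$ is unramified. Hence $\cX$ is locally the
divisor of $h=\tilde\eta\,x_1^{a_1}x_2^{a_2}-\pi$ in a scheme which is \'etale over
$\mathbb{A}^2_R$, where $\tilde\eta$ lifts $\eta$. Let $\cE$ be the free $\cO_\cX$-module on
$d\log x_1$ and $d\log x_2$, where we replace $d\log x_2$ by $dx_2$ if $a_2=0$. Put
$\theta=d\log(\tilde\eta\,x_1^{a_1}x_2^{a_2})\in\cE$. Since $dh=\pi\theta$, we have
\begin{equation}\label{eq:pres}
  \Omega^1_{\cX/R}(\log)=\cE/(\pi\theta)\qquad\text{and}\qquad\Olog=\cE/(\theta)\,.
\end{equation}
It follows that $\det\Olog=\cL$, and that there is a global exact sequence
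\begin{equation}\label{eq:seq}
  0\longrightarrow\cO_F\xrightarrow{\,d\log\pi\,}\Omega^1_{\cX/R}(\log)
  \longrightarrow\Olog\longrightarrow0\,.
\end{equation}
Let $\cI$ be the first Fitting ideal of $\Olog$. It is generated locally by the two
coefficients of $\theta$, and it is the unit ideal on the generic fiber.

\begin{thm}[Bloch, Kato--Saito]\label{thm:KS}
The Swan conductor $\Sw$ is the degree of the second Chern class of $\Olog$, localized on
the special fiber.
\end{thm}
\begin{proof}
This is the case of curves of~\cite[Theorem~6.2.5]{KS}. It is the logarithmic form of the
conductor formula of~\cite{Bloch}.
\end{proof}

\section{Computations on a semistable model}\label{sec:local}

\subsection{Some vertical divisors and the Swan conductor}\label{sec:cover}
After a finite separable extension of $K$, every model of $X$ is dominated by a unique
minimal semistable model, its stable hull~\cite[Theorem~2.3]{LiuHull}. We apply this to the
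blow-up of $\cX$ along $\cI$, over a Galois extension $L/K$ with group $G$. By uniqueness,
$G$ acts on the stable hull. After enlarging $L$, we may assume that all its nodes have
thickness at least~$2$. Its minimal desingularization $\cY$ is then a regular semistable
model of $X_L$ with an action of $G$, and the components $Y_y$ of its special fiber are
smooth. It comes with a $G$-invariant morphism $f:\cY\to\cX$ of degree $e=[L:K]$ such that
\[
  \cI\cO_\cY=\cO_\cY(-S)
\]
for an effective vertical divisor $S$. We fix a uniformizer $\varpi$ of $L$.

\begin{nota}\label{nota:graph}
Let $\Lambda$ be the dual graph of $\cY$ and let $\Gamma$ be that of $\cY_0$. As the special
fiber of $\cY$ is reduced, $\cY\to\cY_0$ is a composition of blow-ups in smooth points of
special fibers. So $\Lambda$ is obtained by attaching trees to the vertices of $\Gamma$, and
\[
  |\Gamma|=e\delta\,.
\]
We call a vertex $y$ \emph{contracted} if $f(Y_y)$ is a point. The group $G$ acts
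transitively on the vertices whose components map onto a given $C_i$, since they correspond
to the extensions of a valuation of $K(X)$ to $L(X)$.
\end{nota}

The degree $\cK\cdot Y_y$ is nonnegative, and it vanishes if $y\notin\Gamma$. Since $\cY$ is
semistable, its sheaf of relative logarithmic differentials is $\omega_\cY$. We denote the
image of the natural map $f^*\Olog\to\omega_\cY$ by $\cM$.

\begin{lemma}\label{lem:swan}
The sheaf $\cM$ is invertible. We have $f^*\cL=\cM(S)$ and $e\Sw=\cM\cdot S$.
\end{lemma}
\begin{proof}
Locally, $f^*\theta$ is the product of an equation of $S$ and a basis vector of $f^*\cE$.
By~\eqref{eq:pres}, the derived pullback of $\Olog$ is therefore $f^*\Olog$, and there is an
exact sequence
\[
  0\longrightarrow\cT\longrightarrow f^*\Olog\longrightarrow\cM\longrightarrow0
\]
in which $\cM$ is invertible and $\cT$ is an invertible $\cO_S$-module. Taking determinants
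gives $f^*\cL=\cM(S)$.

Let $Y_y$ be a component of $S$. Then
\[
  \cT(-S)|_{Y_y}\cong\Tor_1^{\cO_\cY}(\cT,\cO_{Y_y})\cong\Tor_1^{\cO_\cX}(\Olog,\cO_{Y_y})\,.
\]
Since $\pi$ and $\theta$ vanish on $Y_y$, the connecting homomorphism of~\eqref{eq:seq} maps
this line bundle onto $\cO_{Y_y}$. So it is trivial. The localized Chern classes of $\cT$
are $c_1(\cT)=[S]$ and $c_2(\cT)=-c_1(\cT(-S))\cap[S]$, and we have just seen that the
latter has degree zero. By the Whitney formula, the localized class $c_2(f^*\Olog)$ has
degree $\cM\cdot S$. By the projection formula and Theorem~\ref{thm:KS}, this degree is
$e\Sw$.
\end{proof}

\begin{defin}\label{def:AE}
We define vertical divisors $A$ and $E$ on $\cY$ by
\[
  \cM=\omega_\cY(-A)=\cK(-E)\,,
\]
and we set $Q=2\,\cK\cdot E-E^2-S^2$.
\end{defin}

The divisor $A$ is effective. Moreover, $\omega_\cY$ is obtained from $\cK$ by adding an
effective divisor which is exceptional over $\cY_0$. Hence
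\begin{equation}\label{eq:AE}
  E\le A\quad\text{on }\Lambda\,,\qquad E=A\ge0\quad\text{on }\Gamma\,.
\end{equation}
In particular $\cK\cdot E\ge0$, and so $Q\ge0$. Lemma~\ref{lem:swan} shows that
\begin{equation}\label{eq:Phi}
  f^*\cL=\cK(S-E)\,.
\end{equation}

\begin{prop}\label{prop:identity}
We have $q(\cL)=2\Sw-Q/e$.
\end{prop}
\begin{proof}
By~\eqref{eq:Phi} and Lemma~\ref{lem:swan} we have
\[
  e\,q(\cL)=2\,\cK\cdot(S-E)+(S-E)^2\qquad\text{and}\qquad 2e\Sw=2\,\cK\cdot S-2\,E\cdot S\,.
\]
The difference of the right-hand sides is $-Q$.
\end{proof}

\subsection{The edges coming from the nodes of $F_\red$}\label{sec:sigma}
In the tame case, all nodes of $\cY_0$ come from nodes of $F_\red$, and $\delta\le\beta$.
Wild ramification can create further nodes. We first isolate the part of $\Lambda$ which is
controlled by $\beta$.

\begin{defin}\label{def:sigma}
Let $\Sigma\subset\Lambda$ be the following subgraph. Its edges are those along which some
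$f^*C_i$ has nonzero slope. Its vertices are the endpoints of these edges, together with
all vertices which are not contracted.
\end{defin}

Let $\varepsilon$ be an edge of $\Sigma$. The divisor $\sum_im_if^*C_i$ is a multiple of the
special fiber, so it has slope zero. Hence the node $\varepsilon$ maps to a node
$N\in C_i\cap C_j$ of $F_\red$, and the slopes $a_i$ and $a_j$ of $f^*C_i$ and $f^*C_j$ along
$\varepsilon$ are nonzero integers with
\begin{equation}\label{eq:slopes}
  m_ia_i+m_ja_j=0\,.
\end{equation}

\begin{lemma}\label{lem:length}
We have $|\Sigma|\le e\beta$. If equality holds, then $a_i$ and $a_j$ are coprime for every
edge of $\Sigma$.
\end{lemma}
\begin{proof}
By~\eqref{eq:slopes} we have $-a_ia_j=\gcd(a_i,a_j)^2/\beta_N$. Fix $i\ne j$.
By~\eqref{eq:graph}, the sum of $-a_ia_j$ over the edges of $\Sigma$ above $C_i\cap C_j$ is
$f^*C_i\cdot f^*C_j=e\,(C_i\cdot C_j)$. Multiplying by $\beta_N$ and summing over all pairs,
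we find that the sum of $\gcd(a_i,a_j)^2$ over all edges of $\Sigma$ is $e\beta$.
\end{proof}

\begin{lemma}\label{lem:connected}
Let $U$ be a $G$-stable set of vertices of $\Lambda$, not all of them contracted. If no edge
of $\partial U$ belongs to $\Sigma$, then $U$ contains all vertices of $\Sigma$.
\end{lemma}
\begin{proof}
By~\eqref{eq:graph} we have $C_i\cdot f_*Y_U=f^*C_i\cdot Y_U=0$ for all $i$. So $f_*Y_U$ is a
positive rational multiple of $F$. As $U$ is $G$-stable, it contains every vertex which is
not contracted.

It remains to find such a vertex in each connected component of $\Sigma$. This is clear for
an isolated vertex. On any other component, some $f^*C_i$ is not constant. Choose a vertex
$y$ of the component where $f^*C_i$ is maximal and which has a neighbor with a smaller
value. Then $f^*C_i\cdot Y_y<0$ by~\eqref{eq:graph}, so $y$ is not contracted.
\end{proof}

\subsection{The divisor $A$ outside $\Sigma$}\label{sec:A}
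The two lemmas of this paragraph show that $A$ detects the remaining edges. At a node of the
special fiber, the completed local ring of $\cY$ is $\cO_L[[s,s']]/(ss'-\varpi)$, and
$\omega_\cY$ is generated by $ds/s$. An element of this ring has a unique expansion
$\eta=b_0+\sum_{n\ge1}(b_ns^n+b_{-n}s'^n)$ with coefficients in $\cO_L$, and
\begin{equation}\label{eq:derivative}
  d\eta=\sum_{n\ge1}n\,(b_ns^n-b_{-n}s'^n)\,\frac{ds}{s}\,.
\end{equation}

\begin{lemma}\label{lem:slope}
The divisor $A$ has nonzero slope along every edge which does not belong to $\Sigma$.
\end{lemma}
\begin{proof}
Since $\cM$ is invertible, it is generated at the given node by a single form $d\log z$,
where $z$ is a local function on $\cX$ with vertical divisor. As the edge is not in $\Sigma$,
the function $z$ has the same order along both branches. So $z=\varpi^c\eta$ with a unit
$\eta$, and $d\eta$ generates $\cM$. If $A$ had the same value $a$ at both endpoints, then
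$d\eta$ would be $\varpi^a\,ds/s$ times a unit. But the series in~\eqref{eq:derivative} has
no constant term.
\end{proof}

\begin{lemma}\label{lem:distance}
If a vertex $y$ has distance $n$ from $\Sigma$ in the graph $\Lambda$, then $A(y)\ge n$.
\end{lemma}
\begin{proof}
We may assume that $n\ge1$. For $0\le j<n$, let $D_j$ be the union of the components at
distance at most $j$ from $y$. This is a connected reduced proper curve. All components of
$D_{n-1}$ are contracted, so $f(D_{n-1})$ is a point $P$. Let $z\in\cO_{\cX,P}$ have a
vertical divisor. No node on $D_{n-1}$ is an edge of $\Sigma$, so $z$ has the same order $c$
along all components meeting $D_{n-1}$. Thus $\eta_0=z/\varpi^c$ is a unit in a neighborhood
of $D_{n-1}$.

Let $0\le i<n$ and suppose that $\eta_i$ is regular near $D_{n-1-i}$. Its restriction to this
curve is a constant, which we lift to $b_i\in\cO_L$. Then $\eta_{i+1}=(\eta_i-b_i)/\varpi$
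has no pole along any component of $D_{n-1-i}$. If $i<n-1$, then these include all
components meeting $D_{n-2-i}$, so $\eta_{i+1}$ is regular near $D_{n-2-i}$. After $n$ steps
we obtain $\eta_0\in\cO_L+\varpi^n\eta_n$, where $\eta_n$ is regular at the generic point of
$Y_y$. Therefore $d\log z=\varpi^n\,d\eta_n/\eta_0$ vanishes to order at least $n$ along
$Y_y$. The forms $d\log z$ generate $\cM$ there, so $A(y)\ge n$.
\end{proof}

\section*{\large Part~II: Inequalities between the Chern numbers of a fiber}

\section{An inequality on the dual graph}\label{sec:graph}
We set
\begin{equation}\label{eq:Xi}
  \Xi=Q+2|\Sigma|-2|\Gamma|\,.
\end{equation}
Lemma~\ref{lem:formulas} and Proposition~\ref{prop:identity} give
$2c_2(F_0)-c_1^2(F_0)=Q/e+2\nu-2\delta-F_\red^2-3r$. Since $|\Gamma|=e\delta$, this can be
written as
\begin{equation}\label{eq:main}
  2c_2(F_0)-c_1^2(F_0)=\Theta+2\Big(\beta-\frac{|\Sigma|}{e}\Big)+\frac{\Xi}{e}\,.
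\end{equation}
The first two terms are nonnegative by Lemmas~\ref{lem:blow} and~\ref{lem:length}. In this
section we treat the third. By Lemma~\ref{lem:slope}, each edge of $\Gamma$ outside $\Sigma$
contributes at least $1$ to $-E^2$. This is half of what we need, and $S$ may be constant
along such an edge. We make up the difference by grouping the edges according to the values
of $E$.

Let $\varrho\ge0$ be the minimum of $E$ on the vertices of $\Gamma$.

\begin{prop}\label{prop:graph}
We have $\Xi\ge(2g-2)\varrho$.
\end{prop}

For the proof we need some notation and a lemma. For an edge $\varepsilon$ of $\Lambda$ let
\[
  \tau(\varepsilon)=E'(\varepsilon)^2+S'(\varepsilon)^2
  +2\cdot\mathbf 1_\Sigma(\varepsilon)-2\cdot\mathbf 1_\Gamma(\varepsilon)\,,
\]
where $\mathbf 1_\Sigma$ and $\mathbf 1_\Gamma$ are the indicator functions of the two sets of
edges. Then $\Xi=2\,\cK\cdot E+\sum_\varepsilon\tau(\varepsilon)$ by~\eqref{eq:graph}. Clearly
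$\tau(\varepsilon)\ge0$ if $\varepsilon\notin\Gamma$. We also have $\tau(\varepsilon)\ge0$ if
$E'(\varepsilon)=0$, because an edge of $\Gamma$ with this property lies in $\Sigma$
by~\eqref{eq:AE} and Lemma~\ref{lem:slope}.

For an integer $t\ge1$, a \emph{component of level $t$} is the vertex set $W$ of a connected
component of the subgraph induced on $\{y:E(y)\ge t\}$. For $\varepsilon\in\partial W$ we
write $\alpha_\varepsilon=-E'(\varepsilon)\ge1$ and $\sigma_\varepsilon=S'(\varepsilon)$, and
we set
\[
  \xi(W)=2\,\cK\cdot Y_W+\sum_{\varepsilon\in\partial W}
  \frac{\tau(\varepsilon)}{\alpha_\varepsilon}\,.
\]
Let $\xi_t$ be the sum of $\xi(W)$ over all components of level $t$. An edge $\varepsilon$
is a boundary edge for at most $|E'(\varepsilon)|$ levels. Since $E\ge0$ on $\Gamma$, this
number is attained if $\varepsilon\in\Gamma$, and a vertex $y\in\Gamma$ occurs in exactly
$E(y)$ levels. Therefore
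\begin{equation}\label{eq:levels}
  \Xi\ge\sum_{t\ge1}\xi_t\,.
\end{equation}

\begin{lemma}\label{lem:bad}
Let $W$ be a component of level $t$ such that $\xi(W)<0$. Then
\begin{enumerate}[(i)]
  \item no edge of $\partial W$ belongs to $\Sigma$;
  \item $\alpha_\varepsilon=1$ for all $\varepsilon\in\partial W$;
  \item $f^*\cL\cdot Y_W\ge-\xi(W)>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Some edge of $\partial W$ has $\tau<0$ and hence lies in $\Gamma$. So $W\cap\Gamma$ is not
empty. It is connected, because $\Lambda$ arises from $\Gamma$ by attaching trees. Let
$\gamma\ge0$ be the arithmetic genus of the corresponding curve in $\cY_0$, and let $b$ be
the number of edges of $\partial W$ in $\Gamma$. By adjunction,
$\cK\cdot Y_W=2\gamma-2+b$. Hence
\[
  \xi(W)=4\gamma-4+\sum_{\varepsilon\in\partial W}w_\varepsilon\,,\qquad
  w_\varepsilon=\alpha_\varepsilon
  +\frac{\sigma_\varepsilon^2+2\cdot\mathbf 1_\Sigma(\varepsilon)}{\alpha_\varepsilon}
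  +2\cdot\mathbf 1_\Gamma(\varepsilon)\Big(1-\frac1{\alpha_\varepsilon}\Big)\,.
\]
Note that $w_\varepsilon\ge\alpha_\varepsilon\ge1$. From $\xi(W)<0$ we get $\gamma=0$ and
$\sum w_\varepsilon<4$. As $\cK\cdot Y_W\ge0$, we have $b\ge2$. It follows that
$w_\varepsilon<3$ for all $\varepsilon\in\partial W$, and that $w_\varepsilon<2$ if
$\varepsilon\notin\Gamma$.

An edge of $\Sigma$ has $w_\varepsilon\ge\alpha_\varepsilon+2/\alpha_\varepsilon\ge3$, because
$\alpha_\varepsilon$ is an integer. This proves~(i). If $\alpha_\varepsilon\ge2$, then
$w_\varepsilon\ge2$, and even $w_\varepsilon\ge3$ if $\varepsilon\in\Gamma$. This
proves~(ii). We now have $w_\varepsilon=1+\sigma_\varepsilon^2$. Using~\eqref{eq:Phi}
and~\eqref{eq:graph}, we find
\[
  f^*\cL\cdot Y_W+\xi(W)=\cK\cdot Y_W-4
  +\sum_{\varepsilon\in\partial W}(2+\sigma_\varepsilon+\sigma_\varepsilon^2)\,.
\]
The sum has at least two terms, each at least $2$, so~(iii) follows.
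\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:graph}]
Call $t$ \emph{bad} if some component of level $t$ has $\xi(W)<0$. If $t$ is not bad, then
$\xi_t\ge0$. If $1\le t\le\varrho$, then $\Gamma$ is contained in a single component of level
$t$, and no boundary edge lies in $\Gamma$. Such a level is not bad, and
\begin{equation}\label{eq:low}
  \xi_t\ge2(2g-2)\qquad\text{for }1\le t\le\varrho\,.
\end{equation}

Let $t$ be bad, and let $U_t$ be the union of the components of level $t$ with $\xi(W)<0$.
This set is $G$-stable, because $G$ preserves $E$, $S$, $\cK$, $\Gamma$ and $\Sigma$. By
Lemma~\ref{lem:bad}\,(iii), it contains a vertex which is not contracted.
Lemma~\ref{lem:bad}\,(i) and Lemma~\ref{lem:connected} imply that $U_t$ contains all vertices
of $\Sigma$. In particular, all vertices outside $U_t$ are contracted, so
$f^*\cL\cdot Y_{U_t}=2g-2$. Lemma~\ref{lem:bad}\,(iii) now gives
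\begin{equation}\label{eq:badlevel}
  \xi_t\ge-(2g-2)\qquad\text{for bad }t\,.
\end{equation}

We claim that there are at most $\varrho$ bad levels. Choose $y_0\in\Gamma$ with
$E(y_0)=\varrho$. By~\eqref{eq:AE} and Lemma~\ref{lem:distance}, there is a path of length at
most $\varrho$ from a vertex of $\Sigma$ to $y_0$. If $t$ is bad, then this path starts in
$U_t$, and it ends outside $U_t$ because $t>\varrho$. So it contains an edge of
$\partial U_t$. By Lemma~\ref{lem:bad}\,(ii), the values of $E$ at the endpoints of this edge
are $t$ and $t-1$. Distinct bad levels therefore give distinct edges of the path, which
proves the claim.

The proposition follows from the claim together with~\eqref{eq:levels}, \eqref{eq:low}
and~\eqref{eq:badlevel}.
\end{proof}

\section{Bounds for $c_1^2$}\label{sec:bounds}

\subsection{Free quotients}\label{sec:free}
We begin with the fibers for which the bound of Theorem~\ref{thm:my} is attained.

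\begin{lemma}\label{lem:free}
Suppose that $\cX_0=\cZ/\Gal(K'/K)$ is a free quotient. Let $n=[K':K]$ and let $\fd$ be the
exponent of the different of $K'/K$. Then
\[
  c_1^2(F_0)=2c_2(F_0)=\frac{4(g-1)\fd}{n}\qquad\text{and}\qquad
  \Sw=\frac{2g-2}{n}\,(\fd-n+1)\,.
\]
\end{lemma}
\begin{proof}
The morphism $\cZ\to\cX_0$ is \'etale. So $\omega_{\cX_0}$ pulls back to
$\omega_{\cZ/R}=\omega_{\cZ/\cO_{K'}}(\fd\,\cZ_k)$. This shows that $\cZ$ is minimal, and it
gives the value of $c_1^2(F_0)$.

By the usual description of the nearby cycles of a semistable curve, the virtual
representation $\sum_i(-1)^iH^i(X_{\overline K},\QQ_\ell)$ agrees with the virtual
representation of $\Gal(K'/K)$ on the compactly supported cohomology of the smooth locus of
$\cZ_k$. The action is free, so by the Lefschetz formula the latter is $(2-2g)/n$ times the
regular representation. The regular representation has Swan conductor $\fd-n+1$, which gives
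the value of $\Sw$. Finally, $\chi(F_0)=\chi(\cZ_k)/n=(2-2g)/n+\delta$, and hence
$c_2(F_0)=(2g-2)\fd/n$.
\end{proof}

\begin{rem}\label{rem:sharp}
Let $R=k[[\pi]]$ with $p>0$. Choose a connected \'etale $\ZZ/p\ZZ$-cover $\cC\to\cD$ of smooth
projective curves of genus at least $2$ over $R$. Choose also a $\ZZ/p\ZZ$-extension $K'/K$
with ramification break $j$; here $j$ can be any positive integer prime to $p$. The quotient
of $\cC\otimes_R\cO_{K'}$ by the diagonal action is a free quotient with special fiber
$p\,\cD_k$. We have $u=(g-1)(p-1)/p$ and $\fd=(p-1)(j+1)$, so Lemma~\ref{lem:free} gives
\[
  \Sw=2uj\qquad\text{and}\qquad c_1^2(F_0)=2c_2(F_0)=4u+2\Sw\,.
\]
\end{rem}

\begin{prop}\label{prop:equality}
If $\Theta=0$, $|\Sigma|=e\beta$ and $\Xi=0$, then $\cX_0$ is a free quotient.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:blow} we have $F_0=nC$ with $C$ smooth or nodal. The model $\cX$ is
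obtained by blowing up some nodes of $C$, so $\cL$ is the pullback of
$\omega_{\cX_0}(C-F_0)$. In particular, it has nonnegative degree on all vertical curves.

\emph{Step 1. We have $A(y)=0$ if $y$ is not contracted.} Suppose first that $C$ is smooth.
Then $\Sigma$ is a single $G$-orbit of vertices. Proposition~\ref{prop:graph} gives
$\varrho=0$, so $A$ vanishes at a vertex of $\Gamma$. This vertex lies in $\Sigma$ by
Lemma~\ref{lem:distance}. Hence $A$ vanishes on $\Sigma$, and $\Sigma\subset\Gamma$.

Now suppose that $C$ is singular. Then $C_i^2<0$ for all $i$, so every vertex which is not
contracted is an endpoint of an edge of $\Sigma$. By Lemma~\ref{lem:length}, some $f^*C_i$ has
a slope $a$ along this edge which is nonzero in $k$. At the corresponding node, an equation
of $C_i$ has the form $z=\varpi^cs^{\pm a}\eta$ with a unit $\eta$. By~\eqref{eq:derivative},
$d\log z$ generates $\omega_\cY$ there. So $A$ vanishes at both endpoints.

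\emph{Step 2. The normalization $\cX'$ of $\cX_0$ in $L(X)$ is semistable.}
Using~\eqref{eq:Phi}, we can rewrite~\eqref{eq:Xi} as
\[
  \Xi=4\,\cK\cdot E-2f^*\cL\cdot E-(S-E)^2
  +2\big(-E^2-|\Gamma\setminus\Sigma|\big)+2|\Sigma\setminus\Gamma|\,.
\]
All five terms are nonnegative. For the second one this follows from Step~1
and~\eqref{eq:AE}, and for the fourth from Lemma~\ref{lem:slope}. So all of them vanish.
Consequently $f^*\cL$ and $\cK$ have the same degree on every $Y_y$, the function $E$ has
slope $\pm1$ along the edges of $\Gamma\setminus\Sigma$ and slope $0$ along all others, and
$\Sigma\subset\Gamma$. The components of the special fiber of $\cX'$ thus correspond to
vertices of $\Gamma$, and they include all those with $\cK\cdot Y_y>0$. So $\cX'$ is obtained
from $\cY_0$ by contracting $(-2)$-curves, and it is semistable. Let $C'$ be its special
fiber. Then $\omega_{C'}$ and the pullback of $\omega_C$ have the same degree on each
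component of $C'$.

\emph{Step 3. The morphism $C'\to C$ is \'etale.} Let $C_i$ be the strict transform of a
component of $C$, and suppose that $Y_y$ maps onto $C_i$. We first show that $Y_y\to C_i$ is
separable.

If $C$ is singular, then $C_i$ meets another component $C_j$, and $m_i$ divides $m_j$ for
every such $C_j$. The ramification indices of $Y_y\to C_i$ above $C_i\cap C_j$ are slopes of
$f^*C_j$ along edges of $\Sigma$. By~\eqref{eq:slopes} and Lemma~\ref{lem:length}, they are
equal to $1$. So the map is unramified above the nodes, and hence separable.

Suppose that $C$ is smooth and that $Y_y\to C$ is inseparable. As $A(y)=0$, the line bundle
$\cM|_{Y_y}$ is a subsheaf of the rational differentials on $Y_y$. It is generated by the
forms $d\log z$, where $z$ is a unit or a local equation of $C$. The forms coming from units
vanish by inseparability. The remaining ones therefore glue to a global generator, and
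$\cM\cdot Y_y=0$. On the other hand, by Step~2, $E\cdot Y_y$ is at most the valence of $y$ in
$\Gamma$. This gives
\[
  \cM\cdot Y_y=\cK\cdot Y_y-E\cdot Y_y\ge2g(Y_y)-2\ge2g(C)-2>0\,,
\]
a contradiction.

By going-down for the completed local rings, a point of $C'$ above a node of $C$ is a node,
with one branch above each branch. The equality of degrees in Step~2 and the
Riemann--Hurwitz formula now show that $C'$ has no other nodes and that there is no
ramification away from the nodes. So $C'\to C$ is \'etale.

\emph{Step 4.} Let $I$ be the kernel of the action of $G$ on $C'$. Since $C'$ is connected and
\'etale over $C$, the group $I$ is the stabilizer of every closed point of $C'$. Hence $G/I$
acts freely on $\cZ=\cX'/I$. So $\cZ$ is \'etale over $\cX_0$; it is regular, and its reduced
special fiber is smooth or nodal. The residue field extensions at the generic points of $C'$
are separable, so the order of $I$ is the ramification index there, which is $e/n$. Thus
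$[L^I:K]=n$, and the special fiber of $\cZ$ over the ring of integers of $L^I$ is reduced.
\end{proof}

\subsection{The Miyaoka--Yau type inequality}\label{sec:my}

\begin{proof}[Proof of Theorem~\ref{thm:my}]
The three terms on the right-hand side of~\eqref{eq:main} are nonnegative by
Lemma~\ref{lem:blow}, Lemma~\ref{lem:length} and Proposition~\ref{prop:graph}. This proves
the upper bound. Proposition~\ref{prop:equality} and Lemma~\ref{lem:free} settle the case of
equality.

The lower bound is proved as over the complex numbers. Let $f_0:\cY\to\cX_0$ be the natural
morphism and write $f_0^*\omega_{\cX_0}=\cK(\Phi)$. At the generic point of a component $Y_y$
which $f_0$ does not contract, $\cY$ is the normalization of $\cX_0\otimes_R\cO_L$. So
$\cK\subset\omega_\cY\subset f_0^*\omega_{\cX_0}$ there, and $\Phi(y)\ge0$. For all other
components we have $\Phi\cdot Y_y=-\cK\cdot Y_y\le0$. If $\Phi$ attains its minimum at one of
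these, then by~\eqref{eq:graph} it also does so at all neighbors. Since $\Lambda$ is
connected, we conclude that $\Phi\ge0$. Hence
$e\,c_1^2(F_0)=\cK\cdot\Phi+f_0^*\omega_{\cX_0}\cdot\Phi\ge0$.
\end{proof}

\begin{coro}\label{cor:bcc}
We have $\Art(\cX_0)\ge\delta$, with equality if and only if $\cX_0$ is semistable. If $X$ has
index one, then the base change conductor of its Jacobian satisfies
\[
  \frac1{12}\big(\Art(\cX_0)-\delta\big)\le c(J)\le\frac14\big(\Art(\cX_0)-\delta\big)\,.
\]
\end{coro}
\begin{proof}
Theorem~\ref{thm:my} gives $c_2(F_0)\ge0$. If $c_2(F_0)=0$, then $\cX_0$ is a free quotient,
and $\fd=0$ in Lemma~\ref{lem:free}. So $K'=K$ and $\cX_0$ is semistable. The converse is
clear. In our notation, \cite[Proposition~1.1\,(1)]{EHN} states that
$12c(J)=c_1^2(F_0)+c_2(F_0)$ for curves of index one. Together with Theorem~\ref{thm:my},
this gives the bounds for $c(J)$.
\end{proof}

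\subsection{The canonical class inequality}\label{sec:cc}
The division into cases in the next proof follows~\cite[Theorem~3.3]{Tan2}.

\begin{proof}[Proof of Theorem~\ref{thm:cc}]
By Lemma~\ref{lem:formulas} and Proposition~\ref{prop:identity},
\begin{equation}\label{eq:c1}
  c_1^2(F_0)=4u+2\Sw+(F_\red^2+r)-Q/e\,.
\end{equation}
We have $Q\ge0$, and $F_\red^2+r\le0$ by~\eqref{eq:blow}. This proves the theorem if
$u\le g-1$.

Suppose that $u=g$, so that $F_\red$ is a tree of smooth rational curves. Adjunction
and~\eqref{eq:blow} give
\[
  F_\red^2+r=-2-\omega_{\cX_0}\cdot F_{0,\red}-\sum_P(\mu_P-2)\le-3\,.
\]
If the inequality is strict, we are done. Otherwise $\omega_{\cX_0}\cdot F_{0,\red}=1$ and all
centers have multiplicity $2$, and we have to show that $Q\ge e$.

We saw in the proof of Lemma~\ref{lem:blow} that a double point with a single tangent leads
to a center of multiplicity $3$. An ordinary double point on a single component leads to a
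cycle in the dual graph. Hence $r=0$, and $F$ consists of one $(-3)$-curve and some
$(-2)$-curves. A chain of such curves has a negative definite intersection form, so the tree
has at least three leaves. Two of them, say $C_1$ and $C_2$, are disjoint $(-2)$-curves.

Let $i\in\{1,2\}$. Then $\cL\cdot C_i=-1$, so~\eqref{eq:Phi} gives
$(S-E)\cdot f^*C_i\le-e$. Let $S_0$ be the divisorial part of the subscheme defined by $\cI$.
The divisor $S-f^*S_0$ is supported on contracted components, so
$S\cdot f^*C_i=e\,(S_0\cdot C_i)$ is divisible by $e$. Therefore
\[
  S\cdot f^*C_i\le-e\qquad\text{or}\qquad E\cdot f^*C_i\ge e\,.
\]
The divisors $f^*C_1$ and $f^*C_2$ are orthogonal and have self-intersection $-2e$. Bessel's
inequality for the negative of the intersection form yields
\[
  Q\ge-S^2-E^2\ge\sum_{i=1}^2\frac{(S\cdot f^*C_i)^2+(E\cdot f^*C_i)^2}{2e}\ge e\,.
\]
By~\eqref{eq:c1} we get $c_1^2(F_0)\le4g-4+2\Sw$.
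\end{proof}

\section{The global inequalities}\label{sec:global}
The formation of the minimal regular model commutes with passage to the completed strict
Henselization at a closed point of the base. So the Chern numbers of the fibers of a global
family are defined, and it remains to add up the local inequalities.

\begin{proof}[Proof of Corollary~\ref{cor:arith}]
On a regular model dominating both $\cX$ and $\cX'$, the pullbacks of $\overline\omega_\cX$
and $\overline\omega_{\cX'}$ carry the same metric and differ by a vertical divisor. Let
$F_\fp$ be the geometric fiber of $\cX$ at $\fp$. Definition~\ref{def:q} and~\eqref{eq:chern}
give
\begin{align*}
  \overline\omega_\cX^2-\frac1d\,\overline\omega_{\cX'}^2
  &=\sum_\fp c_1^2(F_\fp)\log\Nm(\fp)\,,\\
  \Delta(\cX)-\frac1d\Delta(\cX')&=\sum_\fp c_2(F_\fp)\log\Nm(\fp)\,.
\end{align*}
The exponent of $\fp$ in $\ff$ is the sum of $2u$, $\Sw$ and the toric rank at $\fp$. The
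corollary now follows from Theorems~\ref{thm:my} and~\ref{thm:cc}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:geom}]
Let $b$ be the genus of $B$. We have $K_Z^2=\omega_{Z/B}^2+8(g-1)(b-1)$. By~\cite{Dolgachev},
$c_2(Z)$ is the sum of $4(g-1)(b-1)$ and the Artin conductors of all fibers. The same formulas
hold for $Z'$. Hence
\[
  K_Z^2-2c_2(Z)-\frac1d\big(K_{Z'}^2-2c_2(Z')\big)
  =\sum_{x\in B}\big(c_1^2(Z_x)-2c_2(Z_x)\big)\le0
\]
by Theorem~\ref{thm:my}. Noether's formula gives $K^2-2c_2=3(K^2-8\chi(\cO))$ on both
surfaces, which proves the first assertion. An isotrivial fibration of genus at least $2$
becomes constant over a separable cover of $B$, because the scheme of isomorphisms between
two such curves is unramified. Then $Z'$ is a product of two curves, and
$K_{Z'}^2=8\chi(\cO_{Z'})$.
\end{proof}

\begin{thebibliography}{BLR90}

\bibitem[Blo87]{Bloch}
S.~Bloch, \emph{Cycles on arithmetic schemes and Euler characteristics of curves},
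Algebraic geometry, Bowdoin 1985, Proc. Sympos. Pure Math. \textbf{46}, Part~2,
Amer. Math. Soc., 1987, 421--450.

\bibitem[BLR90]{BLR}
S.~Bosch, W.~L\"utkebohmert and M.~Raynaud, \emph{N\'eron models}, Springer, 1990.

\bibitem[CTT16]{CTT}
A.~Cohen, M.~Temkin and D.~Trushin, \emph{Morphisms of Berkovich curves and the different
function}, Adv. Math. \textbf{303} (2016), 800--858.

\bibitem[Dol72]{Dolgachev}
I.~Dolgachev, \emph{The Euler characteristic of a family of algebraic varieties},
Mat. Sb. \textbf{89} (1972), 297--312.

\bibitem[EHN24]{EHN}
D.~Eriksson, L.~H. Halle and J.~Nicaise, \emph{Base change conductors through intersection
theory and quotient singularities}, arXiv:2410.15370.

\bibitem[GSZ23]{GSZ}
Y.~Gu, X.~Sun and M.~Zhou, \emph{Slope inequalities and a Miyaoka--Yau type inequality},
J. Eur. Math. Soc. \textbf{25} (2023), 611--632.

\bibitem[KS04]{KS}
K.~Kato and T.~Saito, \emph{On the conductor formula of Bloch}, Publ. Math. Inst. Hautes
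\'Etudes Sci. \textbf{100} (2004), 5--151.

\bibitem[KN17]{KN}
J.~Koll\'ar and A.~N\'emethi, \emph{Durfee's conjecture on the signature of smoothings of
surface singularities}, with an appendix by T.~de~Fernex, Ann. Sci. \'Ec. Norm. Sup\'er. (4)
\textbf{50} (2017), 787--798.

\bibitem[Liu02]{Liu}
Q.~Liu, \emph{Algebraic geometry and arithmetic curves}, Oxford University Press, 2002.

\bibitem[Liu06]{LiuHull}
Q.~Liu, \emph{Stable reduction of finite covers of curves}, Compos. Math. \textbf{142}
(2006), 101--118.

\bibitem[LT13]{LuTan}
J.~Lu and S.-L. Tan, \emph{Inequalities between the Chern numbers of a singular fiber in a
family of algebraic curves}, Trans. Amer. Math. Soc. \textbf{365} (2013), 3373--3396.

\bibitem[Par88]{Parshin}
A.~N. Parshin, \emph{The Bogomolov--Miyaoka--Yau inequality for the arithmetical surfaces and
its applications}, S\'eminaire de Th\'eorie des Nombres, Paris 1986--87, Progr. Math.
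\textbf{75}, Birkh\"auser, 1988, 299--312.

\bibitem[Ser96]{Serrano}
F.~Serrano, \emph{Isotrivial fibred surfaces}, Ann. Mat. Pura Appl. (4) \textbf{171} (1996),
63--81.

\bibitem[Tan94]{Tan1}
S.-L. Tan, \emph{On the invariants of base changes of pencils of curves, I}, Manuscripta
Math. \textbf{84} (1994), 225--244.

\bibitem[Tan96]{Tan2}
S.-L. Tan, \emph{On the invariants of base changes of pencils of curves, II}, Math. Z.
\textbf{222} (1996), 655--676; arXiv:alg-geom/9411003.

\end{thebibliography}

\end{document}
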